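\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{{\cal N}}
\newcommand{\HH}{{\cal H}}
\newcommand{\PE}{{\rm PE}}

\begin{document}

\begin{center}
{\Large \bf One Loop Entropy of BMPV Black Holes\\[1ex]
beyond the Logarithmic Correction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4ex}
\centerline{\bf Abstract}\bigskip

We compute the one loop correction to the entropy of five dimensional BMPV
black holes including the term of order unity, with its full dependence on the
angular momentum and with no undetermined constant. The result holds in ungauged
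supergravity with eight or more supercharges. It depends only on the massless
spectrum, the classical entropy and the charge lattice. For type IIB string theory
on $T^5$, on $K3\times S^1$ and on its CHL orbifolds of prime order, it reproduces
the prefactor of the microscopic index, normalization included. For M-theory on a
Calabi-Yau threefold it contains a new term proportional to the Euler number,
which we compare with the Gopakumar-Vafa invariants of the quintic. Scaling all the
charges gives back the known logarithmic correction. Near maximal spin a second
logarithm appears, and its coefficient equals that of four dimensional BPS black
holes in $\NN=2,4,6$ and $8$ supergravity.

\tableofcontents

\section{Introduction and summary}\label{sintro}

Some quantum corrections to black hole entropy are fixed by the massless fields
alone, and every microscopic description has to reproduce them. The best known
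example is the term proportional to the logarithm of the horizon area. For the
BMPV black hole \cite{BMPV} this term was computed by Sen \cite{Sen}. When the
charges scale as $\Lambda$ and the angular momentum as $\Lambda^{3/2}$, in a theory
with $n_V$ gauge fields, he found that the index $\wt d$ behaves as
\be\label{eold}
\ln\wt d=S_W-\frac14(n_V-3)\ln\Lambda+O(1)\,,
\ee
and showed that string theory agrees. Here $S_W$ is the Wald entropy. It consists of
the Bekenstein-Hawking term, of order $\Lambda^{3/2}$, and a term of order
$\Lambda^{1/2}$ from four derivative couplings \cite{CDKL,CRT}.

Eq.~\eqref{eold} determines the index only up to a factor which is an arbitrary
function of the ratios of the charges and of the spin. In this paper we show that this
factor is also fixed by low energy data, and we compute it. All further corrections
to $\ln\wt d$ vanish as $\Lambda\to\infty$.

We need some notation to state the result. The rotation group is
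$SU(2)_L\times SU(2)_R$. The black hole carries $J_{3L}=J/2$ and charges $Q_I$,
which we measure in an integral basis of the charge lattice. Its
Bekenstein-Hawking entropy is
\be\label{ebh}
S_{BH}=\pi\sqrt\Delta\,,\qquad \Delta=4D(Q)-J^2\,,\qquad
\sin\theta\equiv\frac{J}{2\sqrt D}\,,
\ee
where $D$ is homogeneous of degree three. We write $D''$ for the matrix
$\p^2D/\p Q_I\p Q_J$. Under eight supercharges the massless fields split into the
gravity multiplet, $n_\psi$ gravitino multiplets, $n_v$ vector multiplets and $n_H$
hypermultiplets. The theory then has $8(n_\psi+1)$ supercharges and
$n_V=1+4n_\psi+n_v$. We take the gauge group to be $U(1)^{n_V}$ with no discrete
factor, and the attractor moduli to be at a regular point of moduli space. The index is
\be\label{eindex}
\wt d(Q,J)=\frac{(-1)^{n_\psi}}{(2n_\psi)!}\,
{\rm Tr}\left[(-1)^{2J_{3R}}(2J_{3R})^{2n_\psi}\right],
\ee
with the trace running over single particle states at rest with given $Q$ and $J_{3L}$.
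This is the index called $\wt d$ in \cite{Sen}.

Our result for the contribution of the BMPV black hole, as $\Lambda\to\infty$ at
fixed $|\theta|<\pi/2$, is
\be\label{emain}
\boxed{\;
\wt d(Q,J)=e^{S_W}\,C(\theta)^4\,
\left(\frac{D^3\,|\det D''|}{2}\right)^{1/2}\Delta^{-(n_V+5)/4}\,
(2\cos\theta)^{4n_\psi}\;e^{\chi W(\theta)/2}\,\big(1+o(1)\big)\;}
\ee
where
\be\label{echi}
C(\theta)=2\cosh\left(\frac\pi2\tan\theta\right),\qquad
\chi=2\,(2+n_v-n_H-3n_\psi)\,,
\ee
\be\label{eW}
W(\theta)=\frac12\int_{\RR+i0}\frac{dt}{t}\,F(t)\,,\qquad
F(t)=\frac{1}{4\sinh(te^{i\theta}/2)\,\sinh(te^{-i\theta}/2)\,\sinh(t\cos\theta)}\,.
\ee
The contour passes just above the real axis. For M-theory on a Calabi-Yau threefold
$\chi$ is the Euler number, and with sixteen or more supercharges $\chi=0$. Since
$D\sim\Delta\sim\Lambda^3$ and $\det D''\sim\Lambda^{n_V}$, the prefactor in
\eqref{emain} scales as $\Lambda^{-(n_V-3)/4}$. Thus \eqref{eold} is the statement of
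its degree of homogeneity.

\begin{table}
\begin{center}\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|l|}\hline
Theory & $\wt d\;e^{-S_W}\,C(\theta)^{-4}$\\ \hline\hline
IIB on $T^5$ & $\Delta^{-2}$\\ \hline
IIB on $K3\times S^1/\ZZ_N$ & $N^{k/2}\,(\wt n/\sqrt\Delta)^{k+2}$\\ \hline
M-theory on a Calabi-Yau &
$(D^3|\det D''|/2)^{1/2}\,\Delta^{-(h^{1,1}+5)/4}\,e^{\chi W(\theta)/2}$\\ \hline
\end{tabular}
\caption{The macroscopic prefactor of the index. In the second row $N=1,2,3,5,7$,
$k+2=24/(N+1)$, and $\wt n$ is the momentum along the circle. The first two rows are
also derived from the microscopic formul\ae\ in \S\ref{smicro}.}\label{t1}
\end{center}
\end{table}

Table \ref{t1} shows \eqref{emain} in three classes of theories. The first two rows
agree exactly with the microscopic prefactors. This is a sharper test than
\eqref{eold}. For example, $T^5$ and $K3\times S^1$ both have $n_V=27$, so
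\eqref{eold} cannot tell them apart. Their prefactors, however, vary with the spin as
$C^4\cos^{-4}\theta$ and $C^4\cos^{-12}\theta$ respectively. In the CHL models the
factor $N^{k/2}$ comes from the discriminant of a lattice on the macroscopic side, and
from modular transformations on the microscopic side.

For a Calabi-Yau compactification at $J=0$ the result takes the elementary form
\be\label{estatic}
\wt d(Q,0)=e^{S_W}\,\sqrt{2|\det D''|}\;(4D)^{-(h^{1,1}-1)/4}\;
2^{\chi/8}\,\exp\left[-\frac{\chi\,\zeta(3)}{16\pi^2}\right]\big(1+o(1)\big)\,.
\ee
For the quintic the two factors containing $\chi$ multiply to $e^{-15.8}$. We shall see
that published Gopakumar-Vafa invariants display this number.

When $J$ approaches its maximal value $2\sqrt D$, the logarithmic terms in
\eqref{emain} become
\be\label{efast}
-\frac14(n_V-3)\,\ln(\Lambda\cos^2\theta)
+\left(2-2n_\psi-\frac{\chi}{24}\right)\ln\frac1{\cos^2\theta}\,.
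\ee
The second coefficient is that of $\ln A_H$ for BPS black holes in four dimensions
\cite{BGMS,SenN2,FM}. No four dimensional result enters our computation.

Let us compare this with earlier work. Eq.~\eqref{eold} was rederived from the finite
temperature saddle for the index in \cite{ACS}. Logarithmic terms for orbifold saddles
and for near extremal black holes were studied in \cite{LN} and \cite{BGS}. The work
closest to ours is that of Gupta, Murthy and Sahni \cite{GMS}, who applied
localization to the BMPV black hole. They constrained the one loop determinant using
\eqref{eold}, which leaves a free function of the potential conjugate to $J$.
Eq.~\eqref{emain} supplies this missing information. The recent derivation of the four
dimensional OSV formula \cite{OSV} in \cite{BBIM} does not include loops around the
saddle. The numerical study of Calabi-Yau indices in \cite{AKP}, which extends
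\cite{HKMT}, confirms both terms of $S_W$ but is inconclusive about the logarithm.

Our method builds on several known ideas. The one loop partition function of a BTZ
black hole is a trace over a gas of supergravitons
\cite{dB2,Farey,KL,MW,GMY,DGG}. Such a gas in $AdS_3\times S^2$ was used in \cite{GSY}
to explain the Euler number term in the OSV formula. The measure in that formula was
obtained for vanishing D6-brane charge in \cite{DM}, and three dimensional arguments
were used in \cite{Gomes} to fix the measure for four dimensional $\NN=4$ and $\NN=8$
black holes. The effect of Kaluza-Klein towers on four dimensional entropy was studied
in \cite{CLMZ}. What we add is a way to isolate the determinant of each five
dimensional supermultiplet from the small circle limit of a six dimensional gas. These
determinants can then be used in theories which have no $AdS_3$ description, such as
M-theory on the quintic.

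Like that of \cite{Sen}, ours is a derivation within semiclassical Euclidean gravity.
It uses no microscopic data, and it rests on two standard premises.
\begin{enumerate}
\item The contribution of the black hole to the index is given by the path integral
around its saddle, and is independent of the temperature and the asymptotic moduli
\cite{IKT,ACS}.
\item The index of a wrapped black string is the product of the contribution of its
$AdS_3\times S^3$ throat and that of the Goldstone modes outside the throat
\cite{DGMS}.
\end{enumerate}
We do not discuss other saddles, such as the black rings which dominate Calabi-Yau
indices at large spin \cite{AKP}. We also have nothing to add to the results of
\cite{Sen} on non-supersymmetric black holes.

In \S\ref{sstrategy} we reduce the problem to finding four universal functions. In
\S\ref{ssix} we compute the one loop index of a six dimensional black string, and in
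\S\ref{sbmpv} we extract the four functions from it and obtain \eqref{emain}.
\S\ref{smicro} contains the comparison with microscopic results. \S\ref{slimits} treats
slow and rapid rotation. Appendix \ref{sapp} evaluates the sums and integrals that we use.

\section{General strategy}\label{sstrategy}

\subsection{Factorization over multiplets}\label{sfact}

We set the asymptotic moduli to their attractor values. The scalars are then constant
and the saddle is a solution of minimal supergravity. Its size is
$\ell\propto D^{1/6}\sim\Lambda^{1/2}$ in Planck units. We normalize $\ell$ to be the
radius of the horizon at $J=0$.

Around such a solution the quadratic action is a sum over supermultiplets, and the term
for each multiplet is the same in every theory. With eight supercharges this follows
from the canonical form of the cubic couplings \cite{GST}. At any point of moduli space
one can choose a basis with $C_{000}=1$, $C_{00i}=0$ and $C_{0ij}=-\delta_{ij}/2$, where
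$0$ labels the graviphoton. The remaining constants $C_{ijk}$, and the curvature of the
hypermultiplet moduli space, do not appear at quadratic order. With more supersymmetry
the gravitino multiplets do not mix with the others, because they transform differently
under the R-symmetry that preserves the background. This symmetry also permutes them,
and each one is the gravitino multiplet of a consistent truncation to sixteen
supercharges. The same decomposition is familiar in four dimensions \cite{CL}.

Theories with the same multiplets can still differ in their charge lattice. The path
integral at fixed chemical potentials, written in terms of canonically normalized gauge
fields, does not involve the lattice. To fix the charges we average over one period of
each chemical potential. This gives a factor proportional to the volume of a unit cell
of the lattice. The Gaussian factor of the Legendre transform,
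\be
\HH=\left|\det\left(\frac1{2\pi}\frac{\p^2S_{BH}}{\p(Q,J)\,\p(Q,J)}\right)\right|^{1/2},
\ee
is proportional to the same volume, and is otherwise a product of universal factors,
one for each multiplet. Dividing by $\HH$ therefore removes all dependence on the
lattice, and to one loop order
\be\label{efact}
\wt d=e^{S_W}\,\HH\;Z_g\,Z_\psi^{\,n_\psi}\,Z_v^{\,n_v}\,Z_h^{\,n_H}\,.
\ee
Here $Z_g,Z_\psi,Z_v,Z_h$ are functions of $D$ and $\theta$ which do not depend on the
theory.

To evaluate $\HH$ we write
$\p^2S_{BH}/2\pi=(4\sqrt\Delta)^{-1}(\p^2\Delta-\p\Delta\,\p\Delta/2\Delta)$. Homogeneity
of $D$ gives $\p\Delta\cdot(\p^2\Delta)^{-1}\p\Delta=6D-2J^2$. The rank one term thus
multiplies the determinant by $1-(6D-2J^2)/2\Delta=D/\Delta$. Since
$|\det\p^2\Delta|=2\cdot4^{n_V}|\det D''|$, we get
\be\label{eH}
\HH=\left(\tfrac12D\,|\det D''|\right)^{1/2}\Delta^{-(n_V+3)/4}\,.
\ee

\subsection{Local terms give only odd powers of the size}\label{slocal}

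A term of order unity is meaningful only if no local term in the effective action can
change it. Let us count each field strength as one derivative. A term with $r$
derivatives then contributes to the entropy at order $\ell^{5-r}$. We shall show that
only even $r$ occur.

The BMPV solution and its finite temperature version are invariant under shifts of the
time $t$ and of two angles $\phi_1,\phi_2$. Consider the reflection
$(t,\phi_1,\phi_2)\to(-t,-\phi_1,-\phi_2)$. It preserves the metric and the scalars,
reverses the orientation, and changes the sign of every gauge field. Now take a gauge
invariant scalar built from $n_F$ field strengths, $n_\nabla$ covariant derivatives,
$n_\varepsilon$ Levi-Civita tensors, and any number of curvature tensors and scalars.
The reflection multiplies it by $(-1)^{n_F+n_\varepsilon}$. But the scalar does not
depend on $t,\phi_1,\phi_2$, so it must vanish unless $n_F+n_\varepsilon$ is even. In five
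dimensions the indices can all be contracted only if $n_\nabla+n_\varepsilon$ is even.
Hence $r\equiv n_F+n_\nabla\equiv0$ modulo 2.

This argument applies to every configuration with these symmetries, and so also to the
solution corrected by higher derivative terms. The Chern-Simons terms
$A\wedge F\wedge F$ and $A\wedge{\rm tr}\,R\wedge R$ have $r=2$ and $r=4$. We conclude
that local terms contribute only at the orders $\ell^3,\ell,\ell^{-1},\ldots$. The first
two make up $S_W$.

It follows that the functions in \eqref{efact} are unambiguous once power divergences
are absorbed in $S_W$. Higher loops, and loops with higher derivative vertices, carry
negative powers of $\ell$ and are part of the $o(1)$ in \eqref{emain}.

\subsection{An auxiliary sixth dimension}\label saux

Since the four functions are universal, we may compute them in any convenient family of
theories. We choose six dimensional $(1,0)$ and $(2,0)$ supergravity on a circle. The
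$(1,0)$ gravity multiplet reduces to the five dimensional gravity multiplet and one
vector multiplet. Tensor and vector multiplets each reduce to a vector multiplet.
Hypermultiplets, and the gravitino multiplet of the $(2,0)$ theory, reduce to the
multiplets of the same name.\footnote{We treat the determinants one multiplet at a time.
One could equally work with anomaly free spectra only. The $(1,0)$ theories with
$(0,0,273)$, $(1,0,244)$ and $(9,8,20)$ tensor, vector and hypermultiplets, together with
the $(2,0)$ theory with 21 tensor multiplets, give four independent linear equations for
the logarithms of the four functions.}

The black hole is now a string wrapped on the circle. It has momentum $n$ and a string
charge $Q$ in a unimodular lattice. With $m=Q\cdot Q/2$ we have $D=mn$. The attractor
value $R$ of the radius of the circle is given by (see {\it e.g.} \S4.1 of \cite{Sen})
\be\label{eeps}
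\eps\equiv\frac{2\pi R}{\ell}=2\pi\sqrt{\frac nm}\,.
\ee
We regard $D$, $\eps$ and $\theta$ as independent. We first take $D$ large, which
isolates the one loop term, and then expand that term for small $\eps$.

The six dimensional determinant is a product over Fourier modes on the circle. The
constant modes give the five dimensional factors in \eqref{efact}. The other modes have
masses of at least $1/R$. For small $\eps$ they generate local terms in five dimensions,
which by \S\ref{slocal} contribute odd powers of $\eps$ to $\ln\wt d$. Let us write
$A\doteq B$ if $\ln(A/B)$ consists of odd powers of $\eps$ and of terms that vanish as
$\eps\to0$. The one loop index $\wt d_6$ of the auxiliary theory then satisfies
\be\label{ematch}
\wt d_6\;e^{-S_{BH}}\doteq\HH\;Z_g\,Z_\psi^{\,n_\psi}\,Z_v^{\,n_v}\,Z_h^{\,n_H}\,.
\ee
The left hand side does not depend on the asymptotic radius of the circle. We shall
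compute it when that radius is large, so that the solution has a long $AdS_3\times S^3$
throat. This can be done for any value of $\eps$.

\section{The black string in six dimensions}\label{ssix}

\subsection{The throat and the exterior}

We define the generating function
\be
Z(\tau,z)=\sum_{n,J}(-1)^J\,\wt d_6\;e^{2\pi i(n\tau+Jz)}=Z_{ext}\,Z_{throat}\,.
\ee
We shall drop constant phases. They are fixed at the end by the positivity of the index
of a single black hole \cite{DGMS}.

Outside the throat live four translation modes and their right-moving fermionic
partners, which are doublets of $SU(2)_L$. The $(2,0)$ theory has in addition four
left-moving goldstinos, which are singlets of $SU(2)_L$. Their zero modes absorb the
insertion in \eqref{eindex} and give a factor of one. The right-moving oscillators cancel.
Apart from a zero point energy this leaves
\be\label{eext}
Z_{ext}=(2\sin\pi z)^2\prod_{l\geq1}
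\frac{(1-e^{2\pi il\tau})^{4n_\psi}}
{(1-e^{2\pi i(l\tau+z)})^2\,(1-e^{2\pi i(l\tau-z)})^2}\,.
\ee

In the throat the saddle is $S^3$ fibered over the Euclidean BTZ black hole
\cite{Farey,KL}. It has recently been obtained as a limit of the asymptotically flat
saddle \cite{NSV,GeMS}. Exchanging the two cycles of the boundary torus turns it into a
quotient of global $AdS_3\times S^3$, with potentials $(-1/\tau,z/\tau)$. The $SU(2)_L$
Chern-Simons term, of level $m$, supplies a factor $e^{-2\pi imz^2/\tau}$. The one loop
path integral on this quotient is the trace over the Fock space of supergravity
fluctuations \cite{MW,GMY,DGG}. This fixes its normalization, since the vacuum is
counted once.

The fermions are periodic on both cycles, so the trace must be spectrally flowed to the
Ramond sector. On the left, a state of weight $h$ and spin $J_3$ above the vacuum flows to
a state with energy $h+J_3$ and $2J_{3L}=m+2J_3$. It is therefore weighted by
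$e^{2\pi imz/\tau}x_1^{h-J_3}x_2^{h+J_3}$, where
\be\label{ex}
x_1=e^{-2\pi iz/\tau},\qquad x_2=e^{-2\pi i(1-z)/\tau},\qquad q\equiv x_1x_2\,.
\ee
On the right only short representations of the $\NN=4$ superconformal algebra contribute.
A chiral primary of spin $\bar\jmath$ flows to a multiplet of $m+1-2\bar\jmath$ Ramond
ground states \cite{dB2}. This factor accounts for all the right-moving boundary
gravitons. It equals $m$ up to corrections of relative order $1/m$, which belong to higher
loops. Thus
\be\label{ethroat}
Z_{throat}=m\;e^{2\pi imz(1-z)/\tau}\;\PE[f]\,,\qquad
\PE[f]\equiv\exp\sum_{r\geq1}\frac1r f(x_1^r,x_2^r)\,.
\ee
Here $f$ is the sum of $(-1)^Fx_1^{h-J_3}x_2^{h+J_3}$ over single particle states which are
chiral primary on the right.

Zero point energies and one loop shifts of the central charges add to the exponent
multiples of $\tau$, $1/\tau$ and $z(1-z)/\tau$, with coefficients independent of $m$. At
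the saddle point found below each of these is an odd power of $\eps$. They have no effect
on \eqref{ematch} and we omit them.

\subsection{Single particle indices}

The spectrum of $(2,0)$ supergravity on $AdS_3\times S^3$ was found in \cite{DKSS,dB1}. Let
$(j,\bar\jmath)_S$ be the short multiplet of $SU(1,1|2)_L\times SU(1,1|2)_R$ whose lowest
state has $h=j$ and $\bar h=\bar\jmath$. With $j$ running in steps of $1/2$, the spectrum is
\be\label{espec}
\begin{aligned}
\hbox{gravity multiplet:}&\quad
\bigoplus_{j\geq0}\big[(j+1,j)_S\oplus(j,j+1)_S\oplus(j+1,j+1)_S\big]\,,\\
\hbox{each tensor multiplet:}&\quad\bigoplus_{j\geq1/2}(j,j)_S\,.
\end{aligned}
\ee
All the lowest states are bosonic. The multiplet $(0,1)_S$ consists of the right-moving
boundary gravitons, which we have already counted, so we remove it.

Under $SL(2,\RR)\times SU(2)_L$ a left short multiplet of spin $j$ contains primaries with
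\be
(h,\hbox{spin})=(j,j)\ \oplus\ 2\,(j+\tfrac12,j-\tfrac12)\ \oplus\ (j+1,j-1)\,,
\ee
where terms of negative spin are absent. The truncation to $(1,0)$ supersymmetry keeps the
states that are even under the R-symmetry element which reverses the left supercharges.
Hence the first and last terms belong to the $(1,0)$ gravity and tensor multiplets. The
middle term belongs to the gravitino multiplet and the hypermultiplets.

The primaries with $(h,\hbox{spin})=(j,j)$, summed over $j\geq0$, give
$P=1/(1-x_1)(1-x_2)$. Descendants give a factor $1/(1-q)$. A tower whose left spin starts at
$1/2$ therefore has even part $(P-1+q^2P)/(1-q)$ and odd part $-2qP/(1-q)$. If it starts at
$1$ we must subtract $(x_1+x_2)/(1-q)$ from the even part and add $2q/(1-q)$ to the odd
part. The gravity multiplet in \eqref{espec} has one tower of the first kind and two of the
second. Let us define
\be
f_0=\frac{2q}{(1-q)(1-x_1)(1-x_2)}\,.
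\ee
Using $(1-q)P=1+x_1/(1-x_1)+x_2/(1-x_2)$ we find for the $(1,0)$ multiplets
\be\label{ef}
\begin{aligned}
f_{hyper}&=-f_0\,,&
f_{tensor}&=f_0+\frac{x_1}{1-x_1}+\frac{x_2}{1-x_2}-\frac{q}{1-q}\,,\\
f_{gravitino}&=-3f_0+\frac{4q}{1-q}\,,\qquad&
f_{gravity}&=3f_{tensor}-\frac{2(x_1+x_2)}{1-q}\,.
\end{aligned}
\ee
A $(1,0)$ vector multiplet has two bosonic towers with $(h,\hbox{spin})=(j+1,j)$, $j\geq0$
\cite{dB1}. One of them begins with a left-moving $U(1)$ current. Hence
\be\label{efv}
f_{vector}=f_0\,.
\ee

\subsection{Change of ensemble}\label{sens}

We recover $\wt d_6$ by integrating $(-1)^Je^{-2\pi i(n\tau+Jz)}Z$ over $\tau$ and $z$. With
$w=z-1/2$, the part of the exponent that grows with the charges is
\be\label{eexp}
-2\pi i\,(n\tau+Jw)+\frac{2\pi im}{\tau}\left(\frac14-w^2\right).
\ee
It is stationary at
\be\label{esaddle}
\tau=\frac{im}{\sqrt\Delta}=\frac{i\pi}{\eps\cos\theta}\,,\qquad
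w=-\frac{J\tau}{2m}=-\frac i2\tan\theta\,,
\ee
where it equals $\pi\sqrt\Delta$. The Gaussian integral over $w$ gives $(|\tau|/2m)^{1/2}$,
and that over $\tau$ then gives $(2|\tau|^3/m)^{1/2}$. Their product is $m/\Delta$. At the
saddle point
\be\label{exs}
x_1=\exp(-\eps e^{-i\theta})\,,\quad x_2=\exp(-\eps e^{i\theta})\,,\quad
q=\exp(-2\eps\cos\theta)\,,\quad 2\sin\pi z=C(\theta)\,.
\ee

For each vector multiplet we must also set the $U(1)$ charge to zero. If the current has
level $\kappa$, a chemical potential $y$ multiplies \eqref{ethroat} by
$e^{-i\pi\kappa y^2/\tau}$. The integral over $y$ gives $(|\tau|/\kappa)^{1/2}$. Altogether
\be\label{ed6}
\wt d_6\;e^{-S_{BH}}=\frac{m^2}{\Delta}\;Z_{ext}\;\PE[f]
\prod_{vectors}\left(\frac{m}{\kappa\sqrt\Delta}\right)^{1/2},
\ee
with $Z_{ext}$ and $f$ evaluated at \eqref{esaddle}.

\section{BMPV black holes}\label{sbmpv}

\subsection{The small circle limit}

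As $\eps\to0$ we have $\tau\to i\infty$ at fixed $z$. The oscillators in \eqref{eext} are
then frozen, and
\be\label{el0}
Z_{ext}\doteq C(\theta)^2\,.
\ee
Only the zero modes of the exterior matter in this limit.

The function $f_0(x_1^r,x_2^r)$ is equal to $F(r\eps)$, with $F$ defined in \eqref{eW}. In
appendix \ref{sapp} we show that for an odd function $F$ the sum $\sum_rF(r\eps)/r$ equals
$\frac12\int_{\RR+i0}F\,dt/t$, up to odd powers of $\eps$ and exponentially small terms. The
last term of $f_{gravity}$ is also odd, and its integral is given in \eqref{ecosh}. Thus
\be\label{el1}
\PE[f_0]\doteq e^{W(\theta)}\,,\qquad
\PE\left[-\frac{2(x_1+x_2)}{1-q}\right]\doteq C(\theta)^2\,.
\ee
The remaining terms in \eqref{ef} give Dedekind $\eta$ functions. For $x=e^{-\beta}$ with
$\beta\propto\eps$, the modular transformation of $\eta$ gives
$\PE[x/(1-x)]\doteq(\beta/2\pi)^{1/2}$. Using \eqref{eeps}, \eqref{exs} and
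$\sqrt\Delta=2\sqrt{mn}\cos\theta$ we get
\be\label{el2}
\PE\left[\frac q{1-q}\right]\doteq\left(\frac{\sqrt\Delta}{m}\right)^{1/2},\qquad
\PE\left[\frac{x_1}{1-x_1}+\frac{x_2}{1-x_2}-\frac q{1-q}\right]
\doteq\left(\frac n{\sqrt\Delta}\right)^{1/2}.
\ee

\subsection{The one loop factors}

To use \eqref{ematch} we need $\HH$ in the auxiliary theory. With the $(1,0)$ gravity
multiplet alone we have $n_V=2$, $D=nQ^2/2$ and $|\det D''|=2m$. Eq.~\eqref{eH} gives
\be\label{eH0}
\HH=m\,n^{1/2}\Delta^{-5/4}\,.
\ee
Since the lattice of string charges is unimodular, we may compute $\det D''$ in an
orthonormal basis. A charge $e$ under a further tensor field changes $D$ by $\pm ne^2/2$, so
each such field multiplies $\HH$ by $(n/\sqrt\Delta)^{1/2}$. A charge $e$ under a six
dimensional vector field replaces $n$ by $n-e^2/2\kappa$, so each such field multiplies $\HH$
by $(m/\kappa\sqrt\Delta)^{1/2}$. We now compare \eqref{ed6} with \eqref{ematch} for each
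multiplet.

\paragraph{Hypermultiplet.} It does not affect $\HH$. From \eqref{ef} and \eqref{el1},
\be\label{eZh}
Z_h=e^{-W(\theta)}\,.
\ee

\paragraph{Tensor multiplet.} It multiplies \eqref{ed6} by $e^W(n/\sqrt\Delta)^{1/2}$. The
second factor is exactly its contribution to $\HH$, and so
\be\label{eZv}
Z_v=e^{W(\theta)}\,.
\ee

\paragraph{Gravitino multiplet.} It multiplies \eqref{ed6} by $e^{-3W}\Delta/m^2$. It contains
four tensor fields and so multiplies $\HH$ by $n^2/\Delta$. Hence
\be\label{eZpsi}
Z_\psi=\frac{\Delta^2}{D^2}\,e^{-3W(\theta)}=(2\cos\theta)^4\,e^{-3W(\theta)}\,.
\ee

\paragraph{Gravity multiplet.} What is left of \eqref{ed6} is
$(m^2/\Delta)\,C^4e^{3W}(n/\sqrt\Delta)^{3/2}$. This must equal \eqref{eH0} times $Z_gZ_v$.
Hence
\be\label{eZg}
Z_g=\frac{D}{\sqrt\Delta}\;C(\theta)^4\,e^{2W(\theta)}\,.
\ee

Substituting \eqref{eH} and \eqref{eZh}--\eqref{eZg} into \eqref{efact} gives our main result
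\eqref{emain}. Eq.~\eqref{estatic} follows from $C(0)=2$ and the value of $W(0)$ in
\eqref{eW0}. With sixteen supercharges $n_\psi=1$ and $n_v=n_H+1$. With 24 and 32 supercharges
$(n_\psi,n_v,n_H)$ is $(2,6,2)$ and $(3,14,7)$. In all these cases $\chi=0$.

The computation passes two internal checks. First, the four functions depend on $m$ and $n$
only through $D$ and $\theta$. The size of the auxiliary circle has dropped out, as it must.
Second, $Z_v$ can be computed a second time from the six dimensional vector multiplet. By
\eqref{efv} this multiplies \eqref{ed6} by $e^W(m/\kappa\sqrt\Delta)^{1/2}$. Removing its
contribution to $\HH$ gives \eqref{eZv} again, with the same normalization, although the
spectrum and the change of ensemble are both different from those of the tensor multiplet.

\subsection{Massive hypermultiplets}\label{smassive}

The same method gives the determinant of a massive BPS hypermultiplet, which we shall use in
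\S\ref{squintic}. The two towers in $f_{hyper}$ form a doublet of the flavour $SU(2)$ of the
hypermultiplet. Let us turn on a flavour holonomy $e^{\pm i\alpha}$ around the circle, and take
$\eps\to0$ at fixed $\mu=\alpha/\eps>0$. One Fourier mode stays light. It is a five dimensional
BPS hypermultiplet of mass $M=\alpha/2\pi R$, so that $\mu=M\ell$.

In the trace the holonomy replaces $F(t)$ by $F(t)\cos\mu t$, which is still odd. Replacing
$\cos\mu t$ by $e^{i\mu t}$ changes the integral over $\RR+i0$ by a residue at $t=0$. This
residue is an odd polynomial in $M\ell$, and is the contribution of the particle to the local
couplings in $S_W$. The remaining contribution to $\ln\wt d$ is
\be\label{emassive}
-W(\theta;\mu)\,,\qquad W(\theta;\mu)\equiv\frac12\int_{\RR+i0}\frac{dt}t\,F(t)\,e^{i\mu t}\,.
\ee
At the attractor point the mass of a BPS particle of charge $\gamma$ is proportional to
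$\gamma_I\,\p D/\p Q_I$. The constant is fixed by a particle with one unit of momentum, for which
$M\ell=\sqrt{m/n}$. Thus
\be\label{emu}
\mu=\frac{\gamma_I}{\sqrt D}\,\frac{\p D}{\p Q_I}\,.
\ee
By \eqref{eWmu}, at $J=0$ each such hypermultiplet contributes $-\frac14e^{-\pi\mu}$ to
$\ln\wt d$ when $\mu$ is large.

\section{Microscopic analysis}\label{smicro}

We now repeat the microscopic computations of \cite{Sen} keeping all the constants, and compare
them with \eqref{emain}. For $K3\times S^1$ agreement is to be expected from \cite{dB2}, since we
took the spectrum \eqref{espec} from the corresponding six dimensional theory. The CHL orbifolds,
the torus and the quintic are not in our auxiliary family, and they provide independent tests.

\subsection{Type IIB on $K3\times S^1/\ZZ_N$}

Let $N=1,2,3,5,7$ and $k+2=24/(N+1)$, so that $n_V=2k+7$. The momentum is $\wt n=n/N$ with $n$ an
integer. With $m=Q_1Q_5$ we have $D=m\wt n$.

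We begin with the macroscopic side. A string wrapped on $S^1/\ZZ_N$ carries a charge in the
sublattice $L$ of $\Gamma^{5,21}$ that is invariant under $\ZZ_N$. This lattice has rank $2k+6$.
The Hessian of $D=n\,Q\cdot Q/2N$ has determinant
\be
|\det D''|=2D\;\wt n^{\,2k+4}\,N^{-2}\,|\det L|\,.
\ee
For a symplectic automorphism of $K3$ of order $N=2,3,5,7$ the invariant lattice has discriminant
$2^8,3^6,5^4,7^3$ respectively \cite{Nik,GS}. In every case $|\det L|=N^{k+2}$. Setting $n_\psi=1$
and $\chi=0$ in \eqref{emain} we get
\be\label{echlmacro}
\wt d_{macro}\simeq N^{k/2}\left(\frac{\wt n}{\sqrt\Delta}\right)^{k+2}C(\theta)^4\,e^{S_W}\,,
\ee
where $\simeq$ means that the ratio of the two sides tends to one.

On the microscopic side we use the following results \cite{JS,DS,SenRev}, in the form given in
\S5 of \cite{Sen}. Let $g(\rho)=\eta(\rho)^{k+2}\eta(N\rho)^{k+2}$. The index is
\be\label{emicro}
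\wt d_{micro}=\frac{(-1)^{J+1}}N\int d\wt\rho\,d\wt\sigma\,d\wt v\;
e^{-2\pi i(n\wt\rho+m\wt\sigma/N+J\wt v)}\,
\frac{(2\sin\pi\wt v)^4\,g(\wt\rho)}{\wt\Phi(\wt\rho,\wt\sigma,\wt v)}\,.
\ee
The Siegel form $\wt\Phi$ is normalized so that
$\wt\Phi\to-4\pi^2\wt v^2g(\wt\rho)g(\wt\sigma/N)$ as $\wt v\to0$. In the variables
\be
\rho=\frac{\wt\rho\wt\sigma-\wt v^2}{N\wt\rho}\,,\qquad
v=\rho+\frac{\wt v}{N\wt\rho}\,,\qquad
\sigma=\rho+\frac{2\wt v-1}{N\wt\rho}\,,
\ee
the measure is $(2v-\rho-\sigma)^{-3}d\rho\,d\sigma\,dv$ up to a sign, and
\be\label{ephi}
\wt\Phi=-i^k\,C_1\,(2v-\rho-\sigma)^k\,\wh\Phi(\rho,\sigma,v)\,,\qquad
\wh\Phi=-4\pi^2v^2g(\rho)g(\sigma)+O(v^4)\,.
\ee
The leading contribution to \eqref{emicro} is the residue at $v=0$.

We first determine the constant $C_1$, which was not needed in \cite{Sen}. The form $\wh\Phi$ is
invariant under $(\rho,\sigma,v)\to(\rho,\rho+\sigma-2v,v-\rho)$ \cite{JS}. The new arguments are
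$(\rho,-1/N\wt\rho,\wt v/N\wt\rho)$. We now let $\wt v\to0$ in \eqref{ephi} and use
\be\label{efricke}
g(-1/N\rho)=N^{(k+2)/2}(-i\rho)^{k+2}g(\rho)\,.
\ee
This gives $\wt\Phi\to-4\pi^2\wt v^2\,C_1N^{-(k+2)/2}g(\wt\rho)g(\wt\sigma/N)$. Therefore
$C_1=N^{(k+2)/2}$.

Next we take the residue. We set $\rho=u_1+iu_2\equiv u$ and $\sigma=-u_1+iu_2$, so that
$|d\rho\,d\sigma|=2\,d^2u$. At $v=0$ the exponential in \eqref{emicro} is $(-1)^Je^{S(u)}$, with
\be
S(u)=\frac\pi{u_2}\left(\wt n+m|u|^2-Ju_1\right).
\ee
The pole is double. To leading order the derivative with respect to $v$ acts on the exponential,
and brings down $-iS(u)/u_2$. We obtain
\be
\wt d_{micro}\simeq\frac1{2\pi NC_1}\int\frac{d^2u}{u_2^2}\;S(u)\,e^{S(u)}
\left(2\cosh\frac{\pi u_1}{2u_2}\right)^4\frac{g(i/2Nu_2)}{(2u_2)^{k+2}\,|g(u)|^2}\,.
\ee
Now $S(u)=\pi\sqrt\Delta\cosh s$, where $s$ is the hyperbolic distance from
$u_*=(J+i\sqrt\Delta)/2m$. The Gaussian integral around $u_*$ gives $2\pi/S(u_*)$, which cancels
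the factor $S/2\pi$. At $u_*$ we have $u_1/u_2=\tan\theta$ and $|u|^2/2u_2=\wt n/\sqrt\Delta$. Since
$u_*\sim\Lambda^{-1/2}$, we also have $g(i/2Nu_2)\simeq e^{-\pi/Nu_2}$, and \eqref{efricke} gives
$|g(u)|^{-2}\simeq N^{k+2}|u|^{2k+4}e^{4\pi u_2/N|u|^2}$. These exponentials displace the saddle
point, but that changes $\ln\wt d$ only at order $\Lambda^{-1/2}$. The result is
\be\label{echlmicro}
\wt d_{micro}\simeq N^{k/2}\left(\frac{\wt n}{\sqrt\Delta}\right)^{k+2}C(\theta)^4\,
\exp\left[\pi\sqrt\Delta+\frac\pi N\sqrt{\frac m{\wt n}}\;\frac{3-4\sin^2\theta}{\cos\theta}\right].
\ee
The exponent contains the terms of order $\Lambda^{3/2}$ and $\Lambda^{1/2}$, which correspond to
$S_W$. The prefactor is identical to that in \eqref{echlmacro}.

\subsection{Type IIB on $T^5$}

Here $D$ is the cubic invariant of $E_{6(6)}$. The 27 charges consist of $Q_1,Q_5,n$ and three
vectors $e_1,e_2,e_3$, each in a unimodular lattice of rank eight. In terms of these
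\be
D=Q_1Q_5n-\tfrac12\left(Q_1\,e_1\cdot e_1+Q_5\,e_2\cdot e_2+n\,e_3\cdot e_3\right)+O(e_1e_2e_3)\,.
\ee
At $e_i=0$ the block of $D''$ along $(Q_1,Q_5,n)$ has determinant $2D$, and the rest gives $D^8$.
Inserting $|\det D''|=2D^9$, $n_V=27$, $n_\psi=3$ and $\chi=0$ in \eqref{emain}, we find
\be\label{etorus}
\wt d_{macro}\simeq D^6\,\Delta^{-8}\left(\frac\Delta D\right)^6C(\theta)^4\,e^{\pi\sqrt\Delta}
=\Delta^{-2}\,C(\theta)^4\,e^{\pi\sqrt\Delta}\,.
\ee

Up to exponentially small corrections the microscopic index is \cite{MMS,Sen}
\be
\wt d_{micro}=(-1)^J\int d\tau\,dz\;e^{-2\pi i(D\tau+Jz)}\,(2\sin\pi z)^4\,
\frac{\vartheta_1(z|\tau)^2}{\eta(\tau)^6}\,.
\ee
For small $\tau$ the last factor becomes $(-i\tau)^2e^{2\pi iz(1-z)/\tau}$. The exponent is then
\eqref{eexp} with $(m,n)$ replaced by $(1,D)$. From \S\ref{sens} the Gaussian integrals give
$1/\Delta$. The factor $(-i\tau)^2$ gives another $1/\Delta$, and $(2\sin\pi z)^4$ gives $C^4$. This
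reproduces \eqref{etorus} exactly.

\subsection{M-theory on the quintic}\label{squintic}

The examples above have $\chi=0$, so they do not test $W$. No closed formula for the index is known
for the quintic, but at a given charge $Q$ it follows from the Gopakumar-Vafa invariants $n_Q^g$
\cite{KKV}:
\be\label{ekkv}
\wt d_{micro}(Q,0)=\sum_g\binom{2g+2}{g+1}\,n_Q^g\,.
\ee
The quintic has $D=2Q^3/45$, $\chi=-200$ and $c_2=50$. At $J=0$ the four derivative coupling replaces
$Q$ by $\wh Q=Q+c_2/8$ \cite{CDKL}, so that $S_W=2\pi(2\wh Q^3/45)^{1/2}$. We use $\wh Q$ in the one
loop terms as well. In the prefactor this is a change of order $1/Q$. Eq.~\eqref{estatic} becomes
\be\label{eq1}
\ln\wt d-S_W=\frac12\ln\frac{8\wh Q}{15}-25\ln2+\frac{25\,\zeta(3)}{2\pi^2}+o(1)\,.
\ee
The lightest charged particles are the 2875 hypermultiplets from M2-branes wrapped on lines. By
\S\ref{smassive} their leading contribution to \eqref{eq1} is
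\be\label{eq2}
-\frac{2875}4\,\exp\left(-\pi\sqrt{2\wh Q/5}\right).
\ee

\begin{table}
\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$Q$ & $\wt d_{micro}(Q,0)$ & $S_W$ & $\ln\wt d_{micro}-S_W$ & \eqref{eq1} &
\eqref{eq1}$+$\eqref{eq2}\\ \hline\hline
5 & $5.329\times10^{14}$ & 49.98 & $-16.07$ & $-14.91$ & $-15.83$\\
6 & $7.010\times10^{17}$ & 56.79 & $-15.70$ & $-14.87$ & $-15.55$\\
7 & $1.131\times10^{21}$ & 63.89 & $-15.41$ & $-14.83$ & $-15.35$\\
8 & $2.229\times10^{24}$ & 71.25 & $-15.19$ & $-14.79$ & $-15.19$\\
9 & $5.386\times10^{27}$ & 78.88 & $-15.03$ & $-14.76$ & $-15.07$\\ \hline
\end{tabular}
\caption{The index of the quintic at $J=0$. The second column is the finite sum \eqref{ekkv} of the
invariants published in \cite{HKQ}. The last two columns are values of the closed formul\ae\ in the
text. No parameter has been fitted.}\label{t2}
\end{center}
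\end{table}

Table \ref{t2} shows the comparison. These charges are small and we have not computed the $o(1)$
terms, so the table is evidence for \eqref{estatic} and not a controlled asymptotic test. Still, the
constant in \eqref{eq1} accounts for nearly all of the difference between $\ln\wt d_{micro}$ and $S_W$,
and \eqref{eq2} accounts for most of the rest.

The term \eqref{eq2} is eventually negligible, but it decays slowly. At $Q=9$ its derivative with
respect to $\ln Q$ is about $0.7$, which exceeds the coefficient $1/2$ of the true logarithm. This may be
one reason why the logarithm was hard to identify in \cite{AKP}. We have not repeated their extrapolation.

\section{Slowly and rapidly rotating black holes}\label{slimits}

\subsection{Slow rotation}

In \cite{Sen} the range $0<J\ll\Lambda^{3/2}$ required an assumption about the spectrum of the kinetic
operator. We do not need it, because the saddle point \eqref{esaddle} and the one loop factors are regular
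at $\theta=0$. Consider the index at fixed $\vec J_L^{\,2}$, which is $d(Q,J)=\wt d(Q,J)-\wt d(Q,J+2)$. The
corrections to $S_{BH}$ in the expansion around the saddle are smooth even functions of $\theta$,
multiplied by lower powers of $\Lambda$. Their variation under $J\to J+2$ is therefore small compared to
that of $S_{BH}$, and
\be
d(Q,J)\simeq\left(1-e^{-2\pi(J+1)/\sqrt\Delta}\right)\wt d(Q,J)\,.
\ee
For $J\sim\Lambda^{3/2-\alpha}$ with $0\leq\alpha\leq3/2$ the logarithmic correction is
$-\frac14(n_V-3+4\alpha)\ln\Lambda$, and for $J=0$ it is $-\frac14(n_V+3)\ln\Lambda$. The three cases treated
separately in \cite{Sen} are thus limits of one formula.

\subsection{Rotation near the maximal value}

We now take $\theta\to\pi/2$ in \eqref{emain}, after taking $\Lambda$ large. In appendix \ref{sapp} we show that
\be\label{eWfast}
W(\theta)=\frac{\zeta(3)}{8\pi^2}(\tan^2\theta-1)+\frac16\ln(4\pi\cos\theta)+2\zeta'(-1)+O(\cos^2\theta)\,.
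\ee
The factor $C^4$ gives $2\pi\tan\theta$ in the exponent and no logarithm. Since $\Delta=4D\cos^2\theta$, the
total coefficient of $\ln\cos\theta$ in $\ln\wt d$ is
\be
-\frac{n_V+5}2+4n_\psi+\frac\chi{12}\,.
\ee
Together with the dependence on $\Lambda$ this gives \eqref{efast}.

The two terms in \eqref{efast} have a simple interpretation. The horizon is a circle of size $\ell\cos\theta$
fibered over a sphere of size $\ell$. The first term is the five dimensional logarithm, with the size of the fibre
in place of the size of the black hole. At distances between $\ell\cos\theta$ and $\ell$ the geometry is that of a
four dimensional black hole, whose area in units of the Kaluza-Klein length is $1/\cos^2\theta$. The second term
should therefore be the four dimensional logarithmic correction. Its coefficient is
\be
2-\frac\chi{24}\,,\quad 0\,,\quad -2\,,\quad -4\qquad\hbox{for}\qquad\NN=2,\,4,\,6,\,8\,.
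\ee
These are the values found by heat kernel methods in \cite{BGMS,SenN2,FM}. This is an analytic check of all four
functions \eqref{eZh}--\eqref{eZg}, including the dependence on $W$.

\appendix

\section{Sums and integrals}\label{sapp}

\paragraph{The summation formula.} Let $G(t)$ be odd and meromorphic in a strip around the real axis. Suppose that
its only pole in the strip is at $t=0$, and that it decays exponentially along the strip. Then
$G(t)\cot(\pi t/\eps)/t$ is odd, so its integrals above and below the real axis are equal and opposite. Their
difference is a sum of residues on the real axis. This gives
\be\label{esum}
\sum_{r\geq1}\frac{G(r\eps)}r=\frac12\int_{\RR+i0}\frac{dt}t\,G(t)\;i\cot\frac{\pi t}\eps
-\frac\pi2\,{\rm Res}_{t=0}\left[\frac{G(t)}t\cot\frac{\pi t}\eps\right].
\ee
The residue is an odd Laurent polynomial in $\eps$. On a contour at a fixed small height above the real axis,
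$i\cot(\pi t/\eps)$ tends to one exponentially fast as $\eps\to0$. This proves the statement used in \eqref{el1}.

\paragraph{The factor $C(\theta)$.} The last term of $f_{gravity}$ corresponds to
$G(t)=-2\cos(t\sin\theta)/\sinh(t\cos\theta)$. With $s=t\cos\theta$ and $\varphi=\tan\theta$ its integral is
\be\label{ecosh}
-\int_{\RR+i0}\frac{ds}s\,\frac{\cos\varphi s}{\sinh s}=2\ln\left(2\cosh\frac{\pi\varphi}2\right).
\ee
Indeed, at $\varphi=0$ the poles at $s=i\pi k$ give $2\sum_k(-1)^{k+1}/k=2\ln2$. The derivative of the left hand side
with respect to $\varphi$ is $\int_\RR ds\,\sin\varphi s/\sinh s=\pi\tanh(\pi\varphi/2)$, which is also the derivative
of the right hand side.

\paragraph{$W$ at $\theta=0$.} Here $F(t)=1/(4\sinh t\,\sinh^2(t/2))$. It has simple poles of residue $1/4$ at odd
multiples of $i\pi$. At a distance $y$ from an even multiple it behaves as $y^{-3}-\frac14y^{-1}$. Closing the contour in
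\eqref{emassive} in the upper half plane we get
\be\label{eWmu}
W(0;\mu)=\sum_{k\geq1}\left[\frac{e^{-(2k-1)\pi\mu}}{4(2k-1)}
-e^{-2k\pi\mu}\left(\frac1{8k}+\frac{\mu^2}{4k}+\frac\mu{4\pi k^2}+\frac1{8\pi^2k^3}\right)\right].
\ee
At $\mu=0$ this is
\be\label{eW0}
W(0)=\frac{\ln2}4-\frac{\zeta(3)}{8\pi^2}=0.15806\ldots
\ee

\paragraph{$W$ near $\theta=\pi/2$.} Let $s=t\cos\theta$ and $b=1+i\tan\theta$. The addition formula for $\sinh$ gives
$F=[\coth(bs/2)+\coth(\bar bs/2)]/4\sinh^2s$. We insert a factor $s^\delta$ in \eqref{eW}. For ${\rm Re}\,\delta>3$ the
contour can be folded onto the positive axis. Hence $W=2\,{\rm Re}\,I(0)$, where $I(\delta)$ is the analytic continuation of
\be
I(\delta)=\int_0^\infty ds\,\frac{s^{\delta-1}}{4\sinh^2s}\left(1+\frac2{e^{bs}-1}\right).
\ee
The first term equals $2^{-\delta}\Gamma(\delta)\zeta(\delta-1)$. In the second we rotate the contour to
$\arg s=-\frac12\arg b$, so that $s$ and $bs$ both stay within $\pi/4$ of the positive axis. We then use
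$\sinh^{-2}s=s^{-2}-\frac13+O(s^2)$ and obtain
\be
I(\delta)=2^{-\delta}\Gamma(\delta)\zeta(\delta-1)+\frac12b^{2-\delta}\Gamma(\delta-2)\zeta(\delta-2)
-\frac16b^{-\delta}\Gamma(\delta)\zeta(\delta)+O(|b|^{-2-\delta})\,.
\ee
The poles at $\delta=0$ cancel. Using $\zeta'(-2)=-\zeta(3)/4\pi^2$ and $\zeta'(0)=-\frac12\ln2\pi$ we find
\be
I(0)=-\frac{\zeta(3)\,b^2}{16\pi^2}+\frac1{12}\ln\frac{4\pi}b+\zeta'(-1)+O(|b|^{-2})\,.
\ee
Since $|b|=1/\cos\theta$, this gives \eqref{eWfast}.

\end{document}
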